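\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\wt}{\widetilde}
\newcommand{\wtA}{\widetilde A}
\newcommand{\wtB}{\widetilde B}
\newcommand{\wtQ}{\widetilde Q}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\QGr}{\mathsf{QGr}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
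\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\uHom}{\underline{Hom}}

\title{Short proofs for exotic elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a 4-dimensional Sklyanin algebra with elliptic curve $E$, and let
$\wtQ=(Q\otimes M_2(\kk))^\Gamma$ be its twist by the Klein four-group.
Chirvasitu and Smith proved that $\wtQ$ shares the homological properties of
$Q$, that a central quotient of it has $\Qcoh(E/E[2])$ as its category of
tails, that it has exactly 20 point modules, and that it has three elliptic
curves of line modules. We give a short proof of each statement over every
algebraically closed field of characteristic $\ne 2$, including the general
form of the first for torsors over finite dimensional Hopf algebras. The
computer calculation behind the 20 points is replaced by adding and
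subtracting two $2\times 2$ minors. Equivariant resolutions, Azumaya algebras
and group cohomology are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The Klein four-group $\Gamma$ acts on a 4-dimensional Sklyanin algebra
$Q=A(E,\tau)$ and on the matrix algebra $M_2(\kk)$. The invariant ring
$\wtQ=(Q\otimes M_2(\kk))^\Gamma$ was suggested by Odesskii \cite{O} and
studied by Davies \cite{D0,D1,D2} and by Chirvasitu and Smith \cite{CS1}, who
call it an exotic elliptic algebra. Homologically it behaves like $Q$, but its
geometry is quite different.

The main result of \cite{CS1} consists of four assertions, announced in its
abstract and proved in separate sections. We collect them in one statement;
the notation is fixed in \S\ref{se.Q}.

\begin{theorem}[Chirvasitu--Smith]\label{thm.main}
Let $\kk$ be algebraically closed of characteristic $\ne2$.
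\begin{enumerate}
\item $\wtQ$ has four generators and six quadratic relations. It is a
noetherian Koszul domain with Hilbert series $(1-t)^{-4}$, is Artin--Schelter
regular of dimension $4$, and satisfies $\chi$. More generally, twisting a
connected graded comodule algebra by a torsor over a finite dimensional Hopf
algebra preserves the Hilbert series, the noetherian and $m$-Koszul
properties, Artin--Schelter regularity, and $\chi$.
\item The quotient $\wtB=\wtQ/(\Theta,\Theta')$ by two central quadratic
elements satisfies $\QGr(\wtB)\equiv\Qcoh(E/E[2])$. It has no point modules.
\item $\wtQ$ has exactly $20$ point modules. The zero locus of its relations
in $\PP^3\times\PP^3$ is reduced, and is the graph of an involution of a set
of $20$ points.
\item $\wtQ$ has line modules parametrized by three disjoint curves
$E/\langle\xi_1\rangle$, $E/\langle\xi_2\rangle$, $E/\langle\xi_3\rangle$ in
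$\GG(1,3)$, where the $\xi_i$ are the points of order two on $E$.
\end{enumerate}
\end{theorem}

This paper proves Theorem~\ref{thm.main} without using any earlier result
about $\wtQ$. The facts we quote about the untwisted algebra $Q$ are listed in
\S\ref{ss.facts}. We do not revisit the supplementary results of \cite{CS1},
such as the primeness of $\wtB$.

\subsection{}
The largest saving is in (3). The proof in \cite[\S9]{CS1} computes fifteen
quartic minors of a $6\times4$ matrix by computer, factors twelve of them, and
analyzes their common zeros. Davies \cite{D2} assumes that $\tau$ has infinite
order and moves point modules and fat point modules between $Q$ and $\wtQ$.
The 20 modules are constructed again in \cite{CS2} from four fat points of
$Q$, and a related family of algebras is treated by quartic minors in
\cite{CS3}.

We keep both factors of $\PP^3\times\PP^3$ and regard a point $(u,v)$ as a
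rank-one matrix $(u_av_b)$. The relations are then linear. Two $2\times2$
minors and their cyclic shifts show that $v$ lies in the $\Gamma$-orbit of $u$
(Proposition~\ref{prop.key}), after which only three binomial equations
remain. We have not found this argument in the literature.

\subsection{}
Part (1) is proved in \cite[\S\S3--4]{CS1} by comparing categories of
equivariant modules and their projective resolutions. We use only that
$A\otimes T$ is free over both $A$ and its twist $\wtA$, with the same basis
in degree zero. This idea is due to Davies \cite{D1} for finite abelian groups
of order prime to the characteristic. Here it is carried out for every finite
dimensional Hopf algebra, with change of rings doing all the homological work.
It also shows that $\chi$ transfers without the extra hypotheses of
\cite[\S4]{CS1}. For $m$-Koszul regular algebras and arbitrary Hopf algebras,
see \cite{HNU}.

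\subsection{}
As in \cite[\S8]{CS1}, our proof of (2) begins with the Artin--Van den Bergh
theorem and ends with descent along $E\to E/E[2]$. In between, \cite{CS1}
descends an Azumaya algebra and appeals to the vanishing of the Brauer group of
a curve. We tensor with an explicit line bundle, the kernel of a $2\times2$
matrix. Its symmetry is an instance of Mumford's theta groups
\cite[\S23]{Mum}, though we need none of that theory.

The line modules in (4), and the linear forms that define them, were found in
\cite[\S11]{CS1} by computing $H^2$ and $H^1$ of $\Gamma$ and constructing
equivariant structures. We start from the linear forms and read off the
Hilbert series from a pair of idempotents.

\section{Preliminaries}\label{se.prelims}

\subsection{}
Until \S\ref{se.Q}, $\kk$ is any field. Graded algebras are $\NN$-graded with
finite dimensional components, and modules are left modules unless we say
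otherwise. We write $\Gr(R)$ for the category of $\ZZ$-graded $R$-modules,
$\uHom$ and $\uExt$ for graded Hom and Ext, and $\QGr(R)$ for the quotient of
$\Gr(R)$ by the sums of finite dimensional modules.

If $R\subseteq R'$ and $R'$ is free as a right $R$-module, then
\begin{equation}\label{eq.change}
\uExt^i_{R'}(R'\otimes_RM,N)\;\cong\;\uExt^i_R(M,N)
\end{equation}
for all $M\in\Gr(R)$ and $N\in\Gr(R')$.

\subsection{}\label{ss.connected}
Let $R$ be connected. The spaces $\uExt^1_R(\kk,\kk)$ and $\uExt^2_R(\kk,\kk)$
are dual to the spaces of minimal generators and relations, and the global
dimension is the supremum of the $i$ with $\uExt^i_R(\kk,\kk)\ne0$. We call
$R$ {\sf $m$-Koszul} if its generators have degree $1$, its relations have
degree $m$, and each $\uExt^i_R(\kk,\kk)$ lies in a single degree. It is
{\sf AS-regular} of dimension $d$ if it has global dimension $d$ and, on both
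sides, $\uExt^i_R(\kk,R)$ is zero for $i\ne d$ and is $\kk(\ell)$ for $i=d$,
for some $\ell$. A {\sf point module}, respectively {\sf line module}, is a
cyclic graded module with Hilbert series $(1-t)^{-1}$, respectively
$(1-t)^{-2}$.

\subsection{}
A graded algebra $R$ satisfies {\sf $\chi$} \cite[Defn.~3.7]{AZ} if, for all
$i$ and $d$ and all finitely generated $N\in\Gr(R)$, the module
$\uExt^i_R(R/R_{\ge n},N)_{\ge d}$ is finitely generated for $n\gg0$. This
module is killed by $R_{\ge n}$, so ``finitely generated'' may be replaced by
``finite dimensional''.

\subsection{}\label{ss.saturated}
Let $R$ be noetherian. Call $N\in\Gr(R)$ {\sf saturated} if the natural map
$N\to\varinjlim\uHom_R(R_{\ge n},N)$ is bijective. The right adjoint of the
quotient functor identifies $\QGr(R)$ with the full subcategory of saturated
modules \cite[\S\S2, 7]{AZ}.

\section{Torsors and homological properties}\label{se.torsors}

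\subsection{Freeness}
Let $H$ be a Hopf algebra with bijective antipode $S$. A {\sf torsor} is a
left $H$-comodule algebra $T$, with coaction $t\mapsto t_{-1}\otimes t_0$,
such that $T\cong H$ as a comodule and the map
\[
\beta:T\otimes T\to H\otimes T,\qquad s\otimes t\mapsto s_{-1}\otimes s_0t,
\]
is bijective. For a right comodule $V$, let
$\wt V=V\square_HT\subseteq V\otimes T$ be the cotensor product, that is, the
equalizer of the two coaction maps to $V\otimes H\otimes T$. The counit gives
$V\square_HH\cong V$, so $\wt V\cong V$ as a vector space. If $A$ is a right
comodule algebra, its twist $\wtA$ is a subalgebra of $A':=A\otimes T$. If $A$
is graded by subcomodules, we put $T$ in degree zero.

The next lemma belongs to standard Hopf--Galois theory (compare
\cite{U,Sch}).

\begin{lemma}\label{lem.free}
Multiplication in the factor $T$ gives bijections
$\wt V\otimes T\to V\otimes T$ and $T\otimes\wt V\to V\otimes T$.
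\end{lemma}

\begin{proof}
Let $\beta'(s\otimes t)=s_{-1}\otimes ts_0$. Then
$\beta'(s\otimes t)=\phi\beta(t\otimes s)$, where
$\phi(h\otimes t)=S(h)t_{-1}\otimes t_0$. The map $\phi$ has inverse
$h\otimes t\mapsto t_{-1}S^{-1}(h)\otimes t_0$, so $\beta'$ is bijective. Thus
$\beta$ and $\beta'$ are isomorphisms of left comodules, with $H$ coacting on
the first factors. Applying $V\square_H-$ to them gives the two maps in the
statement.
\end{proof}

\subsection{Passing between $A$ and $\wtA$}
Suppose now that $r=\dim H=\dim T$ is finite. If $R$ is either $A$ or $\wtA$,
then multiplication gives bijections
\begin{equation}\label{eq.free}
R\otimes T\;\xrightarrow{\ \sim\ }\;A'\;\xleftarrow{\ \sim\ }\;T\otimes R.
\end{equation}
In particular $A'$ is free of rank $r$ over $R$ on each side.

\begin{theorem}\label{thm.transfer}
Let $H$ be finite dimensional.
\begin{enumerate}
\item $A$ is left, or right, noetherian if and only if $\wtA$ is.
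\item If $A$ is graded, then $A$ and $\wtA$ have the same Hilbert series and
GK-dimension, and one satisfies $\chi$ if and only if the other does.
\item If $M$ and $N$ are graded $A$-modules in the category of $H$-comodules,
then $\uExt^*_A(M,N)\cong\uExt^*_{\wtA}(\wt M,\wt N)$ as bigraded vector spaces.
\item If $A$ is connected, then $A$ and $\wtA$ have the same global dimension,
and one is $m$-Koszul, or AS-regular of dimension $d$, if and only if the
other is.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be $A$ or $\wtA$. For (1) and (2) we compare $R$ with $A'$.

(1) If $R$ is left noetherian, so is $A'$, being a finite $R$-module. The
converse holds because $I\mapsto A'I\cong T\otimes I$ preserves strict
inclusions of left ideals of $R$. The right-hand case is symmetric.

(2) We have $\wtA_n\cong A_n$, and $R$ has the same GK-dimension as its finite
extension $A'$ \cite[Prop.~5.5]{KL}. Put
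$X^i_n(N)=\uExt^i_R(R/R_{\ge n},N)$. By \eqref{eq.free},
$A'\otimes_RR/R_{\ge n}=A'/A'_{\ge n}$, so \eqref{eq.change} gives
\[
X^i_n(N)\;\cong\;\uExt^i_{A'}(A'/A'_{\ge n},N)\qquad\text{for }N\in\Gr(A').
\]
Hence $\chi$ for $R$ implies $\chi$ for $A'$. Conversely, suppose $A'$
satisfies $\chi$, and let $N\in\Gr(R)$ be finitely generated. It embeds in
$A'\otimes_RN=T\otimes N$ with finitely generated cokernel $N_1$. The exact
sequence
\[
X^{i-1}_n(N_1)\longrightarrow X^i_n(N)\longrightarrow X^i_n(A'\otimes_RN)
\]
and induction on $i$ show that $X^i_n(N)_{\ge d}$ is finite dimensional for
$n\gg0$.

(3) By Lemma~\ref{lem.free}, the $A'$-module $M\otimes T$ equals both
$A'\otimes_AM$ and $A'\otimes_{\wtA}\wt M$. By the same lemma, $N\otimes T$
restricts to $N^{\oplus r}$ over $A$ and to $\wt N^{\oplus r}$ over $\wtA$. So
\eqref{eq.change} gives
\[
\uExt^*_A(M,N)^{\oplus r}\;\cong\;\uExt^*_{A'}(M\otimes T,N\otimes T)
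\;\cong\;\uExt^*_{\wtA}(\wt M,\wt N)^{\oplus r}.
\]
Now compare dimensions in each bidegree. The same proof works for right
modules.

(4) Apply (3) with $M=\kk$ and with $N=\kk$ or $A$, and use
\S\ref{ss.connected}.
\end{proof}

\section{Generators and relations for $\wtQ$}\label{se.Q}

From now on $\kk$ is algebraically closed of characteristic $\ne2$, and
$\iota^2=-1$. The indices $a,b,c$ run over $\{0,1,2,3\}$, and $(i,j,k)$ always
denotes a cyclic permutation of $(1,2,3)$.

\subsection{The Sklyanin algebra}\label{ss.facts}
Fix $\alpha_1,\alpha_2,\alpha_3\in\kk-\{0,\pm1\}$ with
$\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$. This equation is
equivalent to
\begin{equation}\label{eq.alpha}
(1+\alpha_1)(1+\alpha_2)(1+\alpha_3)=(1-\alpha_1)(1-\alpha_2)(1-\alpha_3).
\end{equation}
The algebra $Q$ has generators $x_0,\dots,x_3$ and relations
\[
x_0x_i-x_ix_0=\alpha_i(x_jx_k+x_kx_j),\qquad x_0x_i+x_ix_0=x_jx_k-x_kx_j.
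\]
The four scalars
$(\lambda_0,\dots,\lambda_3)=\big(0,\frac{1-\alpha_3}{1+\alpha_1},
\frac{1+\alpha_3}{1-\alpha_2},1\big)$ are distinct, so
\[
E=\Big\{\sum x_a^2=\sum\lambda_ax_a^2=0\Big\}\subset\PP(Q_1^*)
\]
is an elliptic curve, and \emph{at most one coordinate vanishes at any point
of $E$}. Put $\cL=\cO_E(1)$. We quote three facts about $Q$, which \cite{CS1}
also quotes and uses in the same generality.
\begin{enumerate}
\item[(S1)] $Q$ is noetherian, Koszul, and AS-regular of dimension 4, with
Hilbert series $(1-t)^{-4}$ \cite{SS}. It therefore satisfies $\chi$
\cite[Thm.~8.1]{AZ}.
\item[(S2)] The elements $\Omega=-x_0^2+x_1^2+x_2^2+x_3^2$ and
$\Omega'=x_1^2+\frac{1+\alpha_1}{1-\alpha_2}x_2^2
+\frac{1-\alpha_1}{1+\alpha_3}x_3^2$ are central. For a suitable translation
$\tau$ of $E$, restriction of linear forms induces an isomorphism from
$B:=Q/(\Omega,\Omega')$ to the twisted homogeneous coordinate ring
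$B(E,\tau,\cL)$ \cite[\S3]{SS}.
\item[(S3)] If $f=g=0$ is the secant line through $p,p'\in E$, then
$M_{p,p'}:=Q/(Qf+Qg)$ is a line module \cite[Thm.~4.5]{LS}.
\end{enumerate}

\subsection{The twist}
Let $\Gamma=\{\gamma_0=1,\gamma_1,\gamma_2,\gamma_3\}$ act on $Q$, with
$\gamma_i$ fixing $x_0,x_i$ and negating $x_j,x_k$. Let $\chi_a$ be the
character afforded by $x_a$. The matrices
\[
q_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
q_1=\begin{pmatrix}\iota&0\\0&-\iota\end{pmatrix},\quad
q_2=\begin{pmatrix}0&\iota\\\iota&0\end{pmatrix},\quad
q_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
satisfy $q_i^2=-1$ and $q_iq_j=q_k=-q_jq_i$. Let $\gamma_a$ act on
$T=M_2(\kk)$ as conjugation by $q_a$. Then $q_a$ spans the $\chi_a$-component
of $T$.

Let $H$ be the algebra of functions on $\Gamma$. Since
$\beta(q_a\otimes t)=\chi_a\otimes q_at$ and $q_a$ is invertible, $T$ is an
$H$-torsor. The corresponding twist of $Q$ is $\wtQ=(Q')^\Gamma$, where
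$Q'=Q\otimes T$. Its degree-one component has basis $y_a=x_aq_a$.

\begin{proposition}\label{prop.relations}
$\wtQ$ has the properties listed in Theorem~\ref{thm.main}(1). Its defining
relations are
\begin{equation}\label{eq.rel}
y_0y_i-y_iy_0=\alpha_i(y_jy_k-y_ky_j),\qquad y_0y_i+y_iy_0=y_jy_k+y_ky_j.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm.transfer}, $\wtQ$ has all the properties in (S1). A
noetherian AS-regular algebra of global and GK-dimension 4 is a domain
\cite[Thm.~3.9]{ATV}. Being Koszul with Hilbert series $(1-t)^{-4}$, $\wtQ$ is
generated by the $y_a$ subject to six quadratic relations. Multiplying the
relations of $Q$ by $q_i$ gives the six independent relations \eqref{eq.rel}.
\end{proof}

\subsection{The action of $\Gamma$ on $E$}

\begin{lemma}\label{lem.translation}
$\Gamma$ acts on $E$ as the group of translations by $E[2]$.
\end{lemma}

\begin{proof}
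A fixed point of $\gamma_i$ in $\PP^3$ has two zero coordinates, so is not on
$E$. The morphism $E\to E$, $p\mapsto\gamma_i(p)-p$, therefore misses the
origin, so is a constant $\xi_i\ne0$. The $\xi_i$ are distinct and have order
two because $\Gamma$ acts faithfully.
\end{proof}

\section{The category $\QGr(\wtB)$}\label{se.B}

\subsection{}
The elements $\Theta=-\Omega=\sum y_a^2$ and $\Theta'=-\Omega'$ belong to
$\wtQ$ and are central in $Q'$. Averaging over $\Gamma$ gives
$(\Theta Q'+\Theta'Q')^\Gamma=\Theta\wtQ+\Theta'\wtQ$, and hence
\[
\wtB\;:=\;\wtQ/(\Theta,\Theta')\;=\;(B\otimes T)^\Gamma
\;=\;\bigoplus_aB^{(a)}\otimes q_a,
\]
where $B^{(a)}$ is the $\chi_a$-component of $B$.

The quaternion group $G=\{\pm q_a\}$ acts on $B$ and $E$ through the map
$\pm q_a\mapsto\gamma_a$. Call a $G$-equivariant module or sheaf {\sf odd} if
$-q_0$ acts as $-1$, and {\sf even} if it acts as $1$. Odd graded $B$-modules
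are the graded modules over the crossed product
\[
\Lambda=\bigoplus_aBq_a,\qquad q_aw=\gamma_a(w)q_a\quad(w\in B).
\]

\begin{lemma}\label{lem.Lambda}
$\Lambda\cong M_2(\wtB)$ as graded algebras.
\end{lemma}

\begin{proof}
Since $\Lambda_0=M_2(\kk)$, we have $\Lambda\cong M_2(C)$, where
$C=\bigoplus B^{(a)}q_a$ is the centralizer of $\Lambda_0$. For elements
$wq_a$ and $w'q_c$ of $C$,
\[
(wq_a)(w'q_c)=w(w'q_c)q_a=ww'q_cq_a.
\]
Inversion reverses products in $G$, so $wq_a\mapsto w\otimes q_a^{-1}$ is an
isomorphism $C\to\wtB$.
\end{proof}

\begin{lemma}\label{lem.N}
There is an odd line bundle $\cN$ on $E$.
\end{lemma}

\begin{proof}
The invariant matrix $\sum x_aq_a$ is a $G$-equivariant map
$\cO_E\otimes\kk^2\to\cL\otimes\kk^2$ of odd bundles. It is nowhere zero, and
its determinant $\sum x_a^2$ vanishes on $E$. So it has rank one everywhere,
and we take $\cN$ to be its kernel.
\end{proof}

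\subsection{}
Put $\sigma(\cF)=\cL\otimes\tau^*\cF$. By the Artin--Van den Bergh theorem
\cite{AV} and \S\ref{ss.saturated}, the functor
\[
\mathsf H(\cF)=\bigoplus_{n\in\ZZ}H^0(E,\sigma^n\cF)
\]
is an equivalence from $\Qcoh(E)$ to the saturated graded $B$-modules. (Other
conventions replace $\tau$ by $\tau^{-1}$, which does not affect the argument.)

\begin{theorem}\label{thm.B}
$\QGr(\wtB)\equiv\Qcoh(E/E[2])$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.Lambda}, $\QGr(\wtB)\equiv\QGr(\Lambda)$. Because
$\Lambda_{\ge n}=\Lambda\otimes_BB_{\ge n}$, a graded $\Lambda$-module is
saturated if and only if it is saturated over $B$. So $\QGr(\wtB)$ is
equivalent to the category of odd saturated $B$-modules.

The group $\Gamma$ acts on the triple $(E,\tau,\cL)$: it acts on $\cL$ through
its linear action on $Q_1$, and commutes with $\tau$ by
Lemma~\ref{lem.translation}. The induced action on $B$ is the given one,
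because the two agree in degree one. Since $\mathsf H$ is built from the
triple, it commutes with these actions by transport of structure. Being an
equivalence, it identifies odd quasi-coherent sheaves with odd saturated
modules.

Tensoring with $\cN$ is an equivalence from odd sheaves to even sheaves, with
inverse given by $\cN^{-1}$. Even sheaves are $\Gamma$-equivariant sheaves. As
$\Gamma=E[2]$ acts freely, descent \cite[\S7]{Mum} identifies these with
quasi-coherent sheaves on $E/E[2]$.
\end{proof}

\section{Point modules for $\wtQ$}\label{se.points}

This section uses only the relations \eqref{eq.rel} and the conditions on the
$\alpha_i$.

\subsection{}
Let $\cP\subseteq\PP^3\times\PP^3$ be the zero scheme of \eqref{eq.rel}, where
$y_ay_b$ takes the value $u_av_b$ at $(u,v)$. The group $\Gamma$ acts on
$\PP^3$, with $\gamma_i$ negating $u_j$ and $u_k$.

Let $\fP_\infty$ be the set of four coordinate points, $\fP_0$ the
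$\Gamma$-orbit of $(1,1,1,1)$, and $\fP_i$ the $\Gamma$-orbit of the point with
\begin{equation}\label{eq.points}
(u_0,u_i,u_j,u_k)=\big(\sqrt{\alpha_j}\sqrt{\alpha_k},\;-\iota,\;
-\iota\sqrt{\alpha_j},\;-\sqrt{\alpha_k}\,\big).
\end{equation}
Let $\fP$ be the union of these five sets.

\subsection{The point scheme}

\begin{proposition}\label{prop.key}
If $(u,v)\in\cP$, then $v=\gamma(u)$ for some $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
Put $z_{ab}=u_av_b$. The relations say that there are scalars $s_i,d_i$ with
\[
z_{jk}=s_i+d_i,\qquad z_{kj}=s_i-d_i,\qquad
z_{0i}=s_i+\alpha_id_i,\qquad z_{i0}=s_i-\alpha_id_i.
\]
Since $z$ has rank one, $z_{0i}z_{jk}=z_{0k}z_{ji}$ and
$z_{i0}z_{kj}=z_{k0}z_{ij}$. That is,
\[
(s_i\pm\alpha_id_i)(s_i\pm d_i)=(s_k\pm\alpha_kd_k)(s_k\mp d_k).
\]
Subtracting and adding these two equations gives
\begin{align}
(1+\alpha_i)\,s_id_i&=-(1-\alpha_k)\,s_kd_k,\label{eq.odd}\\
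s_i^2+\alpha_id_i^2&=s_k^2-\alpha_kd_k^2.\label{eq.even}
\end{align}
Apply \eqref{eq.odd} three times around the cycle. By \eqref{eq.alpha} the
result is $s_id_i=-s_id_i$. Next, sum \eqref{eq.even} over the cycle. We obtain
\begin{equation}\label{eq.two}
s_1d_1=s_2d_2=s_3d_3=0,\qquad \alpha_1d_1^2+\alpha_2d_2^2+\alpha_3d_3^2=0.
\end{equation}

If all the $d_i$ vanish, then $z$ is symmetric, so $v=u$. Otherwise, by
\eqref{eq.two}, at least two of them are non-zero, say $d_j$ and $d_k$, and
then $s_j=s_k=0$. Equation \eqref{eq.even} for the triple $(k,i,j)$ becomes
$\alpha_kd_k^2=-\alpha_jd_j^2$, so $d_i=0$ by \eqref{eq.two}. Thus
$z_{0i}=z_{i0}$ and $z_{jk}=z_{kj}$, while $z_{ab}=-z_{ba}$ for $a\in\{0,i\}$
and $b\in\{j,k\}$. Negating columns $j$ and $k$ therefore makes $z$ symmetric,
which means that $\gamma_i(v)=u$.
\end{proof}

\begin{theorem}\label{thm.points}
The set $\fP$ has $20$ elements. The scheme $\cP$ is reduced, and is the graph
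of the involution $\theta$ of $\fP$ that is the identity on
$\fP_\infty\cup\fP_0$ and is $\gamma_i$ on $\fP_i$. Consequently $\wtQ$ has
exactly $20$ point modules up to isomorphism.
\end{theorem}

\begin{proof}
At $(u,\gamma(u))$, three of the relations vanish identically and the other
three read
\begin{equation}\label{eq.binomial}
u_0u_1=c_1u_2u_3,\qquad u_0u_2=c_2u_3u_1,\qquad u_0u_3=c_3u_1u_2.
\end{equation}
Here $(c_1,c_2,c_3)=(1,1,1)$ if $\gamma=1$, and
$(c_i,c_j,c_k)=(-1,-\alpha_j,\alpha_k)$ if $\gamma=\gamma_i$.

The coordinate points solve \eqref{eq.binomial}. If two coordinates of a
solution are non-zero, then so are the other two. In that case we set $u_0=1$,
and \eqref{eq.binomial} is equivalent to
\[
u_1=c_1u_2u_3,\qquad c_1c_3u_2^2=1,\qquad c_1c_2u_3^2=1.
\]
These four solutions form one $\Gamma$-orbit. It is $\fP_0$ when $\gamma=1$,
and it is $\fP_i$ when $\gamma=\gamma_i$, because \eqref{eq.points} is a
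solution. A point with non-zero coordinates determines $(c_1,c_2,c_3)$, and
the four triples are distinct because no $\alpha_i$ is $\pm1$. So the four
orbits are disjoint.

By Proposition~\ref{prop.key}, the points of $\cP$ are therefore the $4+16$
pairs $(u,\theta(u))$. As Van den Bergh observed \cite{VdB}, a finite
intersection of six divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$ has
length $\binom63=20$. Hence $\cP$ is reduced.

A point module has a homogeneous basis $e_0,e_1,\dots$ with
$y_ae_n=p_{n,a}e_{n+1}$. In this way isomorphism classes of point modules
correspond to sequences of points $p_n\in\PP^3$ with $(p_{n+1},p_n)\in\cP$.
These are the sequences $p_n=\theta^n(u)$ with $u\in\fP$.
\end{proof}

\begin{corollary}\label{cor.nopoints}
$\wtB$ has no point modules.
\end{corollary}

\begin{proof}
On the point module attached to $u$, the element $\Theta$ sends $e_0$ to
$\big(\sum_a\theta(u)_au_a\big)e_2$. Up to a non-zero factor, this scalar is
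$1$ on $\fP_\infty$, $4$ on $\fP_0$, and $(\alpha_j-1)(\alpha_k+1)$ on $\fP_i$.
It is never zero.
\end{proof}

\subsubsection{Remark}
For the relations of $Q$, the same two minors give
$(1+\alpha_i)s_id_i=+(1-\alpha_k)s_kd_k$ in place of \eqref{eq.odd}. Going
around the cycle then imposes no condition. This sign is the point at which
the calculations for $Q$ and $\wtQ$ part ways.

\section{Line modules for $\wtQ$}\label{se.lines}

\subsection{}
Fix $i$ and a point $p=(p_0,\dots,p_3)\in E$. The secant through $p$ and
$p+\xi_i=\gamma_i(p)$ is $f=g=0$, where
\[
f=p_ix_0-p_0x_i,\qquad g=p_kx_j-p_jx_k.
\]
Both forms are non-zero because at most one coordinate of $p$ vanishes. Define
\[
\wt f=p_iy_0-\iota p_0y_i,\qquad \wt g=p_ky_j+\iota p_jy_k,\qquad
W_{i,p}=\kk\wt f+\kk\wt g,\qquad L_{i,p}=\wtQ/\wtQ W_{i,p}.
\]
We view $W_{i,p}$ as a point of the Grassmannian $\GG(1,3)$ of lines in
$\PP(\wtQ_1^*)$. It is the degree-one annihilator of $(L_{i,p})_0$, so it
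determines, and is determined by, the isomorphism class of $L_{i,p}$. The
formulas show that
\begin{equation}\label{eq.conj}
q_aW_{i,p}\,q_a^{-1}=W_{i,\gamma_a(p)}\qquad\text{and}\qquad
W_{i,\gamma_i(p)}=W_{i,p}.
\end{equation}

\begin{theorem}\label{thm.lines}
$L_{i,p}$ is a line module, and
\begin{equation}\label{eq.induced}
Q'\otimes_{\wtQ}L_{i,p}\;\cong\;
\big(M_{p,p+\xi_i}\oplus M_{p+\xi_j,p+\xi_k}\big)\otimes\kk^2.
\end{equation}
\end{theorem}

\begin{proof}
The orthogonal rank-one idempotents $e_\pm=\frac12(1\pm\iota q_i)\in T$ satisfy
\[
\wt f=fe_++\gamma_j(f)e_-,\qquad q_j^{-1}\wt g=ge_++\gamma_j(g)e_-.
\]
The left ideal $Q'W_{i,p}$ is therefore generated by the four summands on the
right-hand sides. Writing $J=Qf+Qg$, we get
\[
Q'W_{i,p}=(J\otimes Te_+)\oplus(\gamma_j(J)\otimes Te_-),
\]
which gives \eqref{eq.induced}. The right-hand side of \eqref{eq.induced} has
Hilbert series $4(1-t)^{-2}$ by (S3), and the left-hand side is
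$T\otimes L_{i,p}$ by \eqref{eq.free}. So $L_{i,p}$ has Hilbert series
$(1-t)^{-2}$.
\end{proof}

\subsection{Three elliptic curves}

\begin{proposition}\label{prop.curves}
The map $h_i:p\mapsto W_{i,p}$ induces a closed immersion
$E/\langle\xi_i\rangle\to\GG(1,3)$. The three images are disjoint, and each is
a quartic curve spanning a $\PP^3$ in the Pl\"ucker space $\PP^5$.
\end{proposition}

\begin{proof}
Up to rescaling coordinates, $h_i$ is the morphism
$p\mapsto\big((p_0:p_i),(p_j:p_k)\big)$ followed by the Segre embedding of
$\PP^1\times\PP^1$ in a linear $\PP^3\subset\PP^5$. Its scheme-theoretic fiber
through $p$ is $E\cap\{f=g=0\}$. Parametrize this line by
$(x_0,x_i,x_j,x_k)=(p_0,p_i,tp_j,tp_k)$; the point $t=\infty$ is not on $E$.
The equations of $E$ become
\[
(p_j^2+p_k^2)(t^2-1)=(\lambda_jp_j^2+\lambda_kp_k^2)(t^2-1)=0.
\]
The two coefficients do not both vanish, since $\lambda_j\ne\lambda_k$. So the
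fiber is the reduced pair $\{p,p+\xi_i\}$. The induced map on
$E/\langle\xi_i\rangle$ is thus injective on points and on tangent vectors,
and is a closed immersion. As $h_i^*\cO(1)=\cL^{\otimes2}$ has degree 8, the
image has degree 4. It is smooth of genus one, so is not planar.

By \eqref{eq.conj}, a subspace $W_{i,p}$ that lies in two of the families is
stable under conjugation by every $q_a$, so is spanned by two of the $y_a$.
This forces $p_0p_i=p_jp_k=0$, which is impossible on $E$.
\end{proof}

Theorem~\ref{thm.main} now follows: part (1) from Theorem~\ref{thm.transfer}
and Proposition~\ref{prop.relations}, part (2) from Theorem~\ref{thm.B} and
Corollary~\ref{cor.nopoints}, part (3) from Theorem~\ref{thm.points}, and part
(4) from Theorem~\ref{thm.lines} and Proposition~\ref{prop.curves}.

\subsection{}
Finally, we check that these families contain all the line modules
constructed in \cite[\S11]{CS1}. Those are the line modules that induce to a
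module of the form \eqref{eq.induced}, and the cohomology calculation there
shows that there are two for each such module.

\begin{proposition}
Up to isomorphism, $L_{i,p}$ and $L_{i,p+\xi_j}$ are the only line modules $L$
with $Q'\otimes_{\wtQ}L$ isomorphic to the module \eqref{eq.induced}.
\end{proposition}

\begin{proof}
Both have this property by Theorem~\ref{thm.lines}. By \eqref{eq.conj}, the
restriction of \eqref{eq.induced} to $\wtQ$ is
$\bigoplus_aq_a\otimes L_{i,p}\cong\bigoplus_aL_{i,\gamma_a(p)}$. Any $L$ as in
the statement embeds in this sum, so it has a non-zero degree-preserving map
to one of the summands. Such a map between line modules is onto, and hence
bijective.
\end{proof}

\end{document}
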